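\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\title[The Blaschke--Lebesgue problem in space forms]
{A $98.5\%$ lower bound for the Blaschke--Lebesgue problem in all three-dimensional space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that every convex body $K$ of constant width $w$ in Euclidean, hyperbolic or spherical three-space satisfies
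\[
 \Vol(K)\ge0.985\,\Vol(M_w),
\]
where $M_w$ is the Meissner body of the same width in the same space. There is no restriction on the width. The least volume is therefore determined to within $1.5\%$ in all three geometries. This extends Jiang's Euclidean bound $0.41275\,w^3$ to every curvature, and in $\R^3$ the proof gives $\Vol(K)>0.4157\,w^3$.

The main new tool is a radial map that sends a body of constant width in any space form into a self-dual body in $\Sp^3$. A first-variation argument gives a sharp lower bound for the volume of the latter. The volume that the image fails to fill is controlled, direction by direction, by a nonnegative term that is discarded in Hyra's radial inequality. No computer-assisted step is used.
\end{abstract}
\maketitle

\section{Introduction}
Let the ambient space be $\Hy^3$, $\R^3$ or $\Sp^3$, with curvature $\kappa=-1$, $0$ or $1$. For $w>0$, with $w\le\pi/2$ on the sphere, a set $K$ has \emph{constant width} $w$ if
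\begin{equation}\label{eq:complete}
 K=\bigcap_{x\in K}B(x,w).
\end{equation}
This agrees with the usual definitions \cite[Section~4]{BS}. The spherical bodies of constant width $w\in(\pi/2,\pi)$ are the polars
\[
 K^*=\{y\in\Sp^3:x\cdot y\ge0\text{ for all }x\in K\}
\]
of the bodies of constant width $\pi-w$; see \cite{HPS}. In each case the Blaschke--Lebesgue problem is to minimize the volume for given $w$.

\subsection{Historical context}
In dimension two the Reuleaux triangle is optimal in all three geometries. This is due to Blaschke and Lebesgue in the Euclidean plane, to Leichtweiss \cite{Leichtweiss} on the sphere, and in full generality to B\"or\"oczky and Sagmeister \cite{BS} in the hyperbolic plane.

In $\R^3$, Bonnesen and Fenchel \cite{BF} proposed the Meissner bodies, of volume $0.41986\ldots w^3$, as minimizers. Chakerian's lower bound $0.3649\ldots w^3$ \cite{Chakerian} was raised to $4\pi w^3/33$ by Nishioka \cite{Nishioka} and to $0.41104\ldots w^3$ by Hyra \cite{Hyra}. Jiang \cite{Jiang} then obtained $0.41275\,w^3$, about $98.3\%$ of the Meissner volume, by combining Hyra's radial method with a study of the tetrahedron of circumsphere contacts.

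Less is known in curved space. Bezdek \cite{Bezdek} showed that the problems for the widths $w$ and $\pi-w$ in $\Sp^3$ are equivalent. He also conjectured that the orthant is optimal for width $\pi/2$ in every dimension (see \cite{HPS}). Hall, Prymak and Sujsuntinukul \cite{HPS} proved exponential bounds on high-dimensional spheres. We know of no earlier estimate in $\Hy^3$ or $\Sp^3$ that is close to optimal for all widths.

Meissner's construction works in every space form. We write $M_w$ for the resulting body, which is described in Lemma~\ref{lem:meissner}. On the sphere $M_{\pi/2}$ is the orthant, and we put $M_w=M_{\pi-w}^*$ for $w>\pi/2$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $K$ be a convex body of constant width $w$ in $\Hy^3$, $\R^3$ or $\Sp^3$, where $w>0$ is arbitrary in the first two cases and $0<w<\pi$ in the third. Then
\begin{equation}\label{eq:main}
 \boxed{\Vol(K)\ge0.985\,\Vol(M_w).}
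\end{equation}
In $\R^3$ one has $\Vol(K)>0.4157\,w^3$. In $\Sp^3$ with $w=\pi/2$, the factor $0.985$ can be replaced by $1$.
\end{theorem}

Since $M_w$ is itself a competitor, \eqref{eq:main} locates the minimum to within $1.5\%$. We do not prove that $M_w$ is a minimizer, except in $\Sp^3$ at width $\pi/2$.

\subsection{The proof at a glance}
We use polar coordinates about the center of a Jung ball containing $K$. The argument has three steps.

\paragraph{A radial identity.}
Blaschke's relation between volume and area, written in polar coordinates, prescribes the mean of $H-\Delta$ over all directions. Here $H$ is a function of the boundary radius. The term $\Delta\ge0$ measures how far the opposite end of the diameter lies inside the Jung ball. In $\R^3$, dropping $\Delta$ and bounding $H$ by a tangent line is Hyra's method, as presented in \cite[Section~6]{Jiang}. We keep $\Delta$.

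\paragraph{Comparison with a self-dual body.}
An explicit radial map sends $K$ to a subset of $\Sp^3$ of diameter at most $\pi/2$. This subset lies in a self-dual body, whose volume we show to be at least $\pi^2/8$. In each direction, the volume added in the enlargement is at most $\Delta/\lambda$ for an explicit $\lambda$.

\paragraph{Combining the two.}
Adding $\lambda$ times the second inequality to the identity removes $\Delta$. The remaining radial function is concave in the volume variable, so a tangent line gives a closed-form bound. We then compare this bound with the volume of $M_w$.

\subsection{Constants and computational scope}
Terminating decimals in inequalities are exact rational numbers. The numerical work consists of a few polynomial identities, eight Taylor coefficients, and values of elementary functions at specified points.

\subsection{Organization}
Section~\ref{sec:statement} states the closed-form bound. Section~\ref{sec:prelim} derives Blaschke's relation and the volume of $M_w$. Section~\ref{sec:orthant} treats self-dual bodies, and Section~\ref{sec:radial} proves the closed-form bound. Section~\ref{sec:final} deduces the main theorem.

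\section{The explicit estimate}\label{sec:statement}
Let $(\sn r,\cs r)$ be $(\sinh r,\cosh r)$, $(r,1)$ or $(\sin r,\cos r)$ for $\kappa=-1$, $0$ or $1$. Until the proof of Theorem~\ref{thm:main} we assume $w\le\pi/2$ on the sphere. Let $B$ be a ball of radius $w/2$, and let $R$ be the Jung radius, given by $\sn R=\sqrt{3/2}\,\sn(w/2)$. Put
\[
 \Theta=\frac{\sn^3(w/2)}{\cs(w/2)},\qquad
 \rho=\frac{\cs(w/2)}{\cs R},\qquad
 \eps=2-\rho^2=\frac{\cs w}{\cs^2R}.
\]
Then $\eps\in(1,4/3)$ in $\Hy^3$, $\eps=1$ in $\R^3$, and $\eps\in[0,1)$ in $\Sp^3$. The value $\eps=0$ corresponds to $w=\pi/2$. Define
\begin{gather*}
 Q=\rho^2+4\rho+2,\qquad P=3\rho^2+8\rho+6,\qquad
 N=7\rho^4+28\rho^3+32\rho^2+16\rho+4,\\
 p_0=\frac{N}{4\rho^2Q^2},\qquad q_0=\frac{(1+\rho)^3Q}{P^2},\qquad
 r_0=\arctan\frac{\sqrt2(1+\rho)}{2+\rho},\qquad W(r)=\int_0^r\sin^2\tau\dd\tau.
\end{gather*}
For $\eps>0$ let
\begin{equation}\label{eq:D}
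 \lambda=\frac{1+3\eps}{2\eps},\qquad
 D(\rho)=\frac{\pi/Q+\lambda\sqrt2\,\pi\rho\,\bigl(W(r_0)-\pi/32\bigr)}{p_0+\lambda q_0}.
\end{equation}

\begin{theorem}[Explicit estimate]\label{thm:explicit}
If $K$ has constant width $w$ and $\eps>0$, then
\[
 \Vol(K)\ge\Vol(B)-D(\rho)\,\Theta.
\]
\end{theorem}

\section{Constant width in a space form}\label{sec:prelim}
We use three standard facts \cite[Sections~3 and~4]{BS}.
\begin{enumerate}
\item[(F1)] Every set of diameter at most $w$ lies in a body of constant width $w$.
\item[(F2)] If $K$ has constant width $w$, every geodesic segment of length $w$ that leaves $\partial K$ along an inner normal ends on $\partial K$.
\item[(F3)] Such a body satisfies $B(o,w-R)\subset K\subset B(o,R)$ for some point $o$.
\end{enumerate}
They also hold for $w=\pi/2$ in $\Sp^3$, where \eqref{eq:complete} says that $K=K^*$. In that case (F1) follows from Zorn's lemma and (F2) from self-duality. For (F3), write the circumcenter as $o=\sum\mu_ix_i$ with $\mu_i\ge0$ and at most four contact points $x_i$. If $c$ is the cosine of the circumradius, then $c\sum\mu_i=1$ and $1\ge\sum\mu_i^2\ge1/(4c^2)$, so $c\ge1/2$.

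Almost every boundary point $y$ is \emph{smooth}, meaning that it has a unique normal. We call the other end $x$ of the segment in (F2) the \emph{opposite point} of $y$.

The following relation goes back to Blaschke; for its spherical form see \cite{Bezdek}.

\begin{lemma}[Blaschke's relation]\label{lem:blaschke}
For each body $K$ of constant width $w$ there is a number $\mathcal E$ such that
\[
 \Vol(K)=\Vol(B)-\tfrac12\mathcal E\sn w,\qquad
 \Area(\partial K)=\Area(\partial B)-\mathcal E\cs w.
\]
On the sphere, also $\Vol(K^*)-\Vol(K)=\Vol(B^*)-\Vol(B)$.
\end{lemma}
\begin{proof}
Let $K_\delta$ denote the outer parallel body at distance $\delta$. Fix a small $\delta>0$, so that $\Sigma=\partial K_\delta$ is a $C^{1,1}$ sphere. For $y\in\Sigma$ let $\gamma_y$ be the outward unit-speed normal geodesic with $\gamma_y(w/2+\delta)=y$. By (F2), $y'=\gamma_y(-w/2-\delta)$ lies on $\Sigma$, and $\gamma_{y'}(t)=\gamma_y(-t)$. The involution $y\mapsto y'$ has no fixed point, so it reverses orientation.

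The Jacobian of $(y,t)\mapsto\gamma_y(t)$ is $j_1j_2$, where $j_i=\cs s+k_i\sn s$, the $k_i$ are the principal curvatures of $\Sigma$, and $s=t-w/2-\delta$. The involution shows that $S(t)=\int_\Sigma j_1j_2$ is even. Differentiation and the Gauss--Bonnet theorem give
\[
 S''+4\kappa S=2\int_\Sigma(k_1k_2+\kappa)=8\pi.
\]
Hence $S(t)=4\pi\sn^2t-\mathcal E\cs2t$ for some $\mathcal E$.

For $t>w/2$, with $t<w/2+\pi/2$ on the sphere, the maps $y\mapsto\gamma_y(\pm t)$ parametrize $\partial K_{t-w/2}$ with opposite orientations. So this surface has area $S(t)$, and Stokes' theorem gives $\Vol(K_{t-w/2})=\int_0^tS$. Letting $t\downarrow w/2$ proves the first two formulas. On the sphere (F2) gives $K^*=K_{\pi/2-w}$. The last formula follows by taking $t=(\pi-w)/2$.
\end{proof}

Let $x_0,\dots,x_3$ be the vertices of a regular tetrahedron with edge length $w$. Its face angle $\alpha$ and dihedral angle $\beta$ satisfy
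\[
 \xi:=\sin^2\frac\alpha2=\frac1{4\cs^2(w/2)}\in\Bigl(0,\frac12\Bigr],\qquad
 \sin\frac\beta2=\frac1{2\sqrt{1-\xi}}.
\]
The set $\Gamma=\partial B(x_0,w)\cap\bigcap_{i=1}^3B(x_i,w)$ is a Reuleaux triangle of angular width $\alpha$ on the sphere about $x_0$. Thus $\Gamma\cup\{x_0\}$ has diameter $w$.

\begin{lemma}[The Meissner body]\label{lem:meissner}
Exactly one body $M_w$ of constant width $w$ contains $\Gamma\cup\{x_0\}$. Its volume is
\begin{equation}\label{eq:meissner}
 \Vol(M_w)=\Vol(B)-D_M\Theta,\qquad
 D_M=\frac{3\alpha\beta\cot(\alpha/2)-2\pi}{2\xi}.
\end{equation}
\end{lemma}
\begin{proof}
For $w=\pi/2$ on the sphere the body is the orthant, and \eqref{eq:meissner} gives its volume $\pi^2/8$. Assume now that $C:=\cs w>0$, and let $M$ be any body given by (F1). Normal cones are convex, so by (F2) the boundary of $M$ contains the following pieces:
\begin{itemize}
\item the triangle $\Gamma$;
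\item for $i=1,2,3$, the sector of $\partial B(x_i,w)$ spanned by $x_0$ and the side of $\Gamma$ opposite to $x_i$;
\item for $i=1,2,3$, the spindle piece swept out by the arcs of radius $w$ from $x_0$ to $x_i$ whose centers run along that side.
\end{itemize}
These pieces form a closed surface, which must therefore be $\partial M$.

We measure areas in units of $\sn^2w$. Each sector has area $\beta(1-\cos\alpha)$, and $\Gamma$ has area $3\beta(1-\cos\alpha)-2(3\beta-\pi)$. A spindle piece is obtained by rotating an arc through the angle $\beta$ about its chord. The point of the arc at angle $\tau$ from its midpoint has distance $h$ from the chord, where
\[
 \sn h=2C\sin\frac\alpha2\,\sn w\,\Bigl(\cos\tau-\cos\frac\alpha2\Bigr).
\]
Since $\cos\alpha=C/(1+C)$, the piece has area $\beta(2\cos\alpha-C\alpha\sin\alpha)$. In total,
\[
 \Area(\partial M)=\sn^2w\,(2\pi-3C\alpha\beta\sin\alpha).
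\]
Lemma~\ref{lem:blaschke} now gives $\mathcal E=2\sn^2(w/2)\bigl(3\alpha\beta\cot(\alpha/2)-2\pi\bigr)$, and \eqref{eq:meissner} follows.
\end{proof}

\section{Self-dual bodies in the three-sphere}\label{sec:orthant}
The comparison in Section~\ref{sec:radial} needs the three-dimensional case of Bezdek's conjecture, which we prove here.

\begin{theorem}\label{thm:orthant}
If $\Omega=\Omega^*\subset\Sp^3$, then $\Vol(\Omega)\ge\pi^2/8$.
\end{theorem}

By Blaschke selection we may assume that $\Omega$ has least volume among self-dual bodies. Choose a center $e$ as in (F3) and put $c(y)=e\cdot y$. Then $c\ge1/2$ on $\Omega$ and $c\le\sqrt3/2$ on $\partial\Omega$. Write boundary points as $y=\cos r\,e+\sin r\,\theta$ with $\theta\in\Sp^2$. If $x$ is opposite to a smooth point $y$, then $x\cdot y=0$, and the area element is
\begin{equation}\label{eq:dA-orthant}
 \dd\mathcal A=\frac{\sin^3r}{c(x)}\dd\theta.
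\end{equation}
Lemma~\ref{lem:blaschke} gives $\Area(\partial\Omega)=2\pi$.

\subsection{The first variation}
For $x\in\Omega$ let $F_x=\Omega\cap x^\perp$. For smooth $y$ with opposite point $x$, define $\varphi(y)\ge1$ by requiring that $y/\varphi(y)$ be the first point of $\conv F_x\subset\R^4$ on the ray from the origin through $y$. By separation,
\begin{equation}\label{eq:phi}
 \varphi(y)=\inf\{p\cdot y:\ p\in\R^4,\ p\cdot y'>1\text{ for all }y'\in F_x\}.
\end{equation}
Taking the scalar product of $y/\varphi(y)$ with $e$ gives $\varphi(y)\le2c(y)$.

\begin{lemma}\label{lem:variation}
For the minimizer, $\displaystyle\int_{\partial\Omega}\bigl(c(x)\varphi(y)-c(y)\bigr)\dd\mathcal A(y)\ge0$.
\end{lemma}
\begin{proof}
Let
\[
 \mathcal U=\{(x,p)\in\Omega\times\R^4:\ p\cdot y>c(x)-c(y)\text{ for all }y\in F_x\}.
\]
This set is relatively open and contains $\Omega\times\{2e\}$. Fix a compact set $\mathcal P$ with $\Omega\times\{2e\}\subset\mathcal P\subset\mathcal U$.

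If $(x,p),(y,q)\in\mathcal P$ and $x\cdot y=0$, then $p\cdot y+q\cdot x>0$. By compactness, for small $\tau>0$ the vectors $x+\tau p$ with $(x,p)\in\mathcal P$ have pairwise nonnegative scalar products. By (F1) their directions lie in a self-dual body $\Omega_\tau$, which contains $e$. Let $r_\tau(\theta)$ be its radial function.

Let $y$ be smooth with opposite point $x$, and let $(x,p)\in\mathcal P$. Self-duality of $\Omega_\tau$ gives
\[
 \cot r_\tau\ge-\frac{(x+\tau p)\cdot\theta}{(x+\tau p)\cdot e}
 =\cot r-\tau\frac{p\cdot y}{c(x)\sin r}+O(\tau^2),
\]
uniformly in $y$ and $p$. Hence $W(r_\tau)\le W(r)+\tau(p\cdot y)\sin^3r/c(x)+O(\tau^2)$. Since $\Vol(\Omega_\tau)\ge\Vol(\Omega)$, formula \eqref{eq:dA-orthant} yields
\[
 \int_{\partial\Omega}\min\{p\cdot y:(x,p)\in\mathcal P\}\dd\mathcal A(y)\ge0.
\]
Now let $\mathcal P$ increase to $\mathcal U$. By \eqref{eq:phi}, the integrand decreases boundedly to $c(x)\varphi(y)-c(y)$.
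\end{proof}

\subsection{Averaging over triangles}
Define
\[
 g(\cos r)=\frac{16\,W(r)}{\pi\sin^3r}
 =\frac8\pi\int_0^\infty\frac{\cosh\tau}{(\cosh\tau+\cos r)^2}\dd\tau.
\]
The integral shows that $g$ is decreasing and convex. Using $(1-c^2)g'(c)=3cg(c)-16/\pi$, we find
\begin{equation}\label{eq:gvalues}
 g(\sqrt3/2)=1.845\ldots>\sqrt3,\qquad
 g(1/\sqrt2)=2.055\ldots>2,\qquad
 g'(1/2)=-1.974\ldots>-2.
\end{equation}
By \eqref{eq:dA-orthant}, every self-dual body satisfies
\begin{equation}\label{eq:gvolume}
 \frac{16}\pi\Vol(\Omega)=\int_{\partial\Omega}g(c(y))\,c(x)\dd\mathcal A(y).
\end{equation}

\begin{lemma}\label{lem:triangles}
One has $\displaystyle\int_{\partial\Omega}\bigl(g(\varphi/2)-2\bigr)\dd\mathcal A\ge0$.
\end{lemma}
\begin{proof}
The integrand is positive where $\varphi\le\sqrt2$, by \eqref{eq:gvalues}. Suppose that $\varphi(y)>\sqrt2$. Every segment between two points of $F_x$ stays at distance at least $1/\sqrt2$ from the origin. So $y/\varphi(y)$ lies in the relative interior of a two-dimensional face $G$ of $\conv F_x$. Every point of $G$ is then the first point of $\conv F_x$ on its ray.

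The radial projections of the relative interiors of such faces are disjoint and have positive area, so there are countably many. Each $G$ is the convex hull of a closed subset of a circle. Up to a null set, it is therefore a countable union of nonoverlapping triangles with vertices in $F_x$. It suffices to treat the projection of one such triangle.

Let its vertices be $y_1,y_2,y_3$, and put $m_{ij}=y_i\cdot y_j\in[0,1]$. In barycentric coordinates $\mu$ we have $\varphi=Z^{-1/2}$, where
\[
 Z=\sum_i\mu_i^2+2\sum_{i<j}m_{ij}\mu_i\mu_j\in[1/3,1].
\]
The area element is a constant multiple of $Z^{-3/2}\dd\mu$. We must therefore show that
\[
 I(m)=\int h(Z)\dd\mu\ge0,\qquad h(Z)=Z^{-3/2}\Bigl(g\bigl(\tfrac12Z^{-1/2}\bigr)-2\Bigr).
\]

The function $h$ is concave on $[1/3,1]$. Indeed, put $s=4Z-1=\tan^2r$, so that $r\le\pi/3$. Then
\begin{gather*}
 h=\frac{128}\pi\int_0^1\frac{\tau^2\dd\tau}{(1+s\tau^2)^2}-\frac{16}{(1+s)^{3/2}},\\
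 \frac{\mathrm d^2h}{\mathrm ds^2}
 =\cos^7r\left(\frac{768}\pi\int_0^1\frac{\tau^6\dd\tau}{\sqrt{1-\tau^2\sin^2r}}-60\right).
\end{gather*}
The last integral increases with $r$. At $r=\pi/3$ it equals
$(5\pi/48-9\sqrt3/64)/(27\sqrt3/128)<0.23$, so the second derivative is negative.

Thus $I$ is concave on the cube $[0,1]^3$, and we need only check its vertices. If some $m_{ij}=1$, then $Z\ge1/2$ everywhere and $I>0$. The vertex $m=0$ describes a facet of the orthant. For the orthant, $c(x)=1/2$ and $c(y)=\varphi(y)/2$ on each facet. Then \eqref{eq:gvolume} reads $\int g(\varphi/2)\dd\mathcal A=4\pi$, which is twice the boundary area. Hence $I(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthant}]
Write $c=c(y)$. By \eqref{eq:gvalues}, $g(c)>\sqrt3\ge\varphi$, and $g(c)+2c$ is increasing for $c\ge1/2$. Since $c(x)\ge1/2$ and $c\ge\varphi/2$,
\[
 g(c)c(x)-\bigl(c(x)\varphi-c\bigr)\ge\tfrac12\bigl(g(c)+2c-\varphi\bigr)\ge\tfrac12g(\varphi/2).
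\]
Integrate, and use \eqref{eq:gvolume} together with Lemmas~\ref{lem:variation} and~\ref{lem:triangles}. The result is $(16/\pi)\Vol(\Omega)\ge\Area(\partial\Omega)=2\pi$.
\end{proof}

\section{The remaining widths: a radial comparison}\label{sec:radial}
In this section $0<\eps<4/3$. Let $K$ have constant width $w$, and take polar coordinates $(r,\theta)$ about a point $o$ as in (F3). Angle brackets denote the mean over $\theta\in\Sp^2$.

\subsection{Common coordinates for all curvatures}
Put $a=\sn(w/2)$ and $J=\cs R$, so that $J^{-2}=4-3\eps$. For $0\le r\le R$ define
\[
 A=\frac{\sqrt2\,\sn r}{a},\qquad
 t=\frac{4J}{a^2}\Bigl(\sn^2\frac R2-\sn^2\frac r2\Bigr)\ge0.
\]
Then $\cs r=J(1+(1-\eps)t)$ and $1-\cs w=4J^2(1-\eps)$. For two points at distance $d$, the law of cosines becomes
\begin{equation}\label{eq:cosine}
 4\Bigl(1-\frac{\sn^2(d/2)}{a^2}\Bigr)=AA'\,\theta\cdot\theta'+(1+t)(1+t')-\eps tt'.
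\end{equation}
For $\kappa=0$ this is checked directly from $t=4(R^2-r^2)/w^2$. Taking $d=0$ gives
\begin{equation}\label{eq:A}
 A^2=3-2t-(1-\eps)t^2,\qquad A^2+(1+t)^2=4+\eps t^2.
\end{equation}

A boundary point of $K$ has $r+R\ge w$. Apply \eqref{eq:cosine} to it and to the point $(R,-\theta)$. This gives $1+t\le\sqrt3A$, that is, $(4-3\eps)t^2+8t\le8$. Hence
\[
 0\le t\le1\quad\text{on }\partial K.
\]
The radius $w/2$ corresponds to $A=\sqrt2$ and $t=s:=1/(1+\rho)$.

Let $v(t)=\int_t^{t(o)}A\dd t$, where $t(o)$ is the value of $t$ at the center. Since $\sn r\dd r=-a^2\dd t/(2J)$,
\begin{equation}\label{eq:volume}
 \Vol(K)=\sqrt2\,\pi\rho\,\Theta\,\langle v(t)\rangle,\qquad
 \Vol(B)=\sqrt2\,\pi\rho\,\Theta\,v(s).
\end{equation}
Here and below, $t=t(\theta)$ inside a mean refers to the boundary point of $K$ in the direction $\theta$.

\subsection{The radial identity}
Let $y\in\partial K$ be smooth, and mark the coordinates of its opposite point $x$ with the subscript $x$. Put
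\[
 u=4-\eps t,\qquad \bar u=u+(4-3\eps)t_x,\qquad
 \Delta=\frac{A^3t_x}{u\bar u},\qquad
 H(t)=\frac1{4-3\eps}\Bigl(\frac{A^3}u-\frac{\eps v}{4\rho^2}\Bigr).
\]

\begin{lemma}\label{lem:identity}
One has $\langle H(t)-\Delta\rangle=H(s)-\dfrac1{\sqrt2\,\rho Q}$.
\end{lemma}
\begin{proof}
Let $\psi$ be the angle at $y$ in the triangle $oyx$. The law of cosines gives $\cos\psi=Ja^2\bar u/(2\sn r\sn w)$. So the area element of $\partial K$ is
\[
 \frac{\sn^2r}{\cos\psi}\dd\theta=\frac{a\sn w}{\sqrt2\,J}\,\frac{A^3}{\bar u}\dd\theta.
\]
By Lemma~\ref{lem:blaschke}, the quantity $\Area(\partial K)-2\Vol(K)\cs w/\sn w$ does not depend on $K$. By \eqref{eq:volume}, neither does the mean of
\[
 \frac{A^3}{\bar u}-\frac{\eps v}{4\rho^2}=(4-3\eps)(H-\Delta).
\]
For the ball, $t=t_x=s$, $u=Q/(1+\rho)$ and $\bar u=4\rho$. Thus $\Delta=1/(\sqrt2\rho Q)$ in that case.
\end{proof}

\subsection{Mapping into a self-dual body}
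Define $f:K\to\Sp^3$ by
\[
 f(r,\theta)=\frac{(A\theta,\,1+t)}{\sqrt{4+\eps t^2}}.
\]
The image point has direction $\theta$ and distance $\tilde r(t)$ from $e=f(o)$, where $\cot\tilde r=(1+t)/A$. By \eqref{eq:cosine}, any two image points have nonnegative scalar product. So (F1) gives a self-dual body $\Omega\supset f(K)$. If $r^*(\theta)$ is its radial function about $e$, Theorem~\ref{thm:orthant} says that
\begin{equation}\label{eq:Wmean}
 \langle W(r^*)\rangle\ge\frac\pi{32}.
\end{equation}

From now on write
\[
 k=\frac\eps4,\qquad X=kt,
\]
so that $0\le X\le1/3$, $3X\le t\le1$ and $\lambda\eps=\frac12+6k$.

\begin{lemma}[The added volume]\label{lem:added}
In the direction of every smooth boundary point,
\[
 \lambda\bigl(W(r^*)-W(\tilde r(t))\bigr)\le\Delta.
\]
\end{lemma}
\begin{proof}
Put $\nu=t_x/(1+t_x)\le1/2$, $c=\cot\tilde r$ and $\eta=\eps t\nu/(1+t)$. The right side of \eqref{eq:cosine} vanishes for the pair $x,y$, and $\Omega$ lies in the hemisphere centered at $f(x)$. Therefore
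\[
 \cot r^*\ge-\frac{A_x\,\theta\cdot\theta_x}{1+t_x}=(1-\eta)c.
\]
Set
\[
 \zeta=\frac{2\eta c^2}{1+c^2}=\frac{2X(1+t)\nu}{1+Xt}\le\frac{4X\nu}{1+X}\le\frac12.
\]
For $0\le\tau\le1$ we have $1+c^2(1-\tau\eta)^2\ge(1+c^2)(1-\tau\zeta)$. Hence
\[
 W(r^*)-W(\tilde r)\le\int_{(1-\eta)c}^c\frac{\dd\sigma}{(1+\sigma^2)^2}
 \le\frac{c\eta}{(1+c^2)^2(1-\zeta)}
 =\frac{\eps t\nu A^3}{(4+\eps t^2)^2(1-\zeta)}.
\]
On the other hand,
\[
 \Delta=\frac{A^3\nu}{u^2F},\qquad
 0<F:=1-\frac{\eps(3-t)\nu}u\le1-\frac{2X\nu}{1-X}.
\]
It is therefore enough to prove that
\begin{equation}\label{eq:enough}
 B_0F+\zeta\le1,\qquad\text{where}\quad B_0=\frac{(t/2+6X)(1-X)^2}{(1+Xt)^2}.
\end{equation}

First, $B_0\le5/6$. This follows from $(3t+36X)(1-X)^2\le5+10Xt$, which is linear in $t\in[3X,1]$. At $t=1$ and $t=3X$, the right side minus the left side is respectively
\begin{align*}
 2-20X+69X^2-36X^3&\ge2-20X+57X^2>0,\\
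 5(1-9X+24X^2-9X^3)&\ge5(1-9X+21X^2)>0.
\end{align*}
The left side of \eqref{eq:enough} is thus at most
\[
 \frac56\Bigl(1-\frac{2X\nu}{1-X}\Bigr)+\frac{4X\nu}{1+X}.
\]
This is affine in $\nu$. It equals $5/6$ at $\nu=0$, and it is less than $1$ at $\nu=1/2$ because $16X^2-7X+1>0$.
\end{proof}

\subsection{Concavity}
Regard $H$ and $W(\tilde r)$ as functions of $v$. Using $v'=-A$ and \eqref{eq:A}, their derivatives are
\begin{equation}\label{eq:pq}
 p(t)=\frac1\eps\Bigl(\frac1u+\frac{4+\eps}{u^2}-\frac{4-3\eps}{4\rho^2}\Bigr),\qquad
 q(t)=\frac{u}{(4+\eps t^2)^2}.
\end{equation}
Substituting $t=s$ gives $p(s)=p_0$, $q(s)=q_0$ and $\tilde r(s)=r_0$.

\begin{lemma}\label{lem:concave}
On the range $0\le t\le1$, the function $\Phi=H+\lambda W(\tilde r)$ is concave in $v$.
\end{lemma}
\begin{proof}
Since $v$ decreases with $t$, we need $p'+\lambda q'\ge0$. From \eqref{eq:pq},
\[
 p'=\frac{12+2\eps-\eps t}{u^3},\qquad
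 q'=-\frac{\eps(4+16t-3\eps t^2)}{(4+\eps t^2)^3}.
\]
So the claim is
\[
 (3+2k-X)(1+Xt)^3\ge\bigl(\tfrac12+6k\bigr)(1+4t-3Xt)(1-X)^3.
\]
With $m=1-3X+3X^2\ge1/3$, it suffices to show that
\[
 E:=(3+2k-X)(1+3Xt)-\bigl(\tfrac12+6k\bigr)(1+4t-3Xt)\,m\ge0.
\]
Fix $X>0$ and substitute $k=X/t$. Then
\[
 E=c_0(X)+c_1(X)\,t-\frac{(6m-2)X}{t}
\]
for certain polynomials $c_0,c_1$. This is concave in $t$, so only the endpoints $t=1$ and $t=3X$ need to be checked. At $t=1$,
\[
 2E=(1-11X+10X^2)^2+X^2(57-59X+8X^2)\ge0.
\]
At $t=3X$,
\[
 6E=7-47t+92t^2-37t^3+5t^4\ge7\Bigl(1-\frac{47}{14}t+\frac45t^2\Bigr)^2,
\]
by comparison of coefficients. The case $X=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Lemma~\ref{lem:identity}, inequality \eqref{eq:Wmean} and Lemma~\ref{lem:added} give
\[
 \langle\Phi\rangle\ge\langle H-\Delta\rangle+\lambda\langle W(r^*)\rangle
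 \ge H(s)-\frac1{\sqrt2\,\rho Q}+\frac{\lambda\pi}{32}.
\]
By Lemma~\ref{lem:concave}, $\Phi$ lies below its tangent at $v(s)$. Thus
\[
 \langle\Phi\rangle\le H(s)+\lambda W(r_0)+(p_0+\lambda q_0)\bigl(\langle v\rangle-v(s)\bigr).
\]
Together these say that $\sqrt2\,\pi\rho\,\bigl(v(s)-\langle v\rangle\bigr)\le D(\rho)$. Now apply \eqref{eq:volume}.
\end{proof}

\section{Comparison with the Meissner volume and completion}\label{sec:final}
We compare both sides of \eqref{eq:main} with the linear function $\ell=0.21+0.66\rho$.

\subsection{An upper bound for the explicit deficit}
\begin{lemma}\label{lem:upper}
For $\sqrt{2/3}<\rho<\sqrt2$ one has $D(\rho)\le\ell$.
\end{lemma}
\begin{proof}
Put $z=\rho-1\in(-0.19,0.42)$. Then $\ell=0.87+0.66z$, $\eps=1-2z-z^2$ and $2\lambda\eps=4-6z-3z^2$. The claim is $U\le\lambda Y$, where
\[
 U=\frac\pi Q-p_0\ell,\qquad Y=q_0\ell-\sqrt2\,\pi\rho\Bigl(W(r_0)-\frac\pi{32}\Bigr).
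\]

\emph{The term $U$.} Since $4\pi<12.567$,
\begin{align*}
 4\rho^2Q^2(0.063-0.095z-U)\ge{}&0.069+0.364z+10.964z^2+0.396z^3\\
 &-25.097z^4-20.352z^5-5.068z^6-0.38z^7.
\end{align*}
For $|z|\le0.42$ the right side is at least $0.069+0.364z+4z^2>0$. Hence $U\le0.063-0.095z$.

\emph{The term $Y$.} Expansion gives
\begin{align*}
 P^2(q_0-0.1937-0.1376z+0.005z^2)={}&0.0207+0.0324z+0.2248z^2+0.1044z^3\\
 &+0.1883z^4+0.1816z^5+0.045z^6.
\end{align*}
This is positive: for $z<0$, each odd term is dominated by the term before it. Next,
\[
 \frac{\mathrm d}{\mathrm d\rho}W(r_0)=\frac{2\sqrt2(1+\rho)^2}{P^2},\qquad
 \frac{\mathrm d^2}{\mathrm d\rho^2}W(r_0)=-\frac{4\sqrt2(1+\rho)\bigl(3(1+\rho)^2-1\bigr)}{P^3}.
\]
The second derivative increases on our interval and is less than $-0.0177$ at $\rho=\sqrt2$. At $\rho=1$ the first derivative is $8\sqrt2/289=0.039147\ldots$, and
\begin{equation}\label{eq:W1}
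 W(r_0)-\frac\pi{32}=\frac12\arctan\frac{2\sqrt2}3-\frac{3\sqrt2}{17}-\frac\pi{32}<0.030243.
\end{equation}
Taylor's theorem therefore gives
\[
 W(r_0)-\frac\pi{32}\le0.03025+0.03915z-0.0088z^2.
\]
Combining this with the bound for $q_0$ and with $\sqrt2\pi<4.443$, we obtain
\[
 Y\ge0.034-0.061z-0.049z^2+0.035z^3.
\]

\emph{The comparison.} The two estimates give
\[
 2000\,\eps(\lambda Y-U)\ge10-6z-186z^2+427z^3-63z^4-105z^5.
\]
For $-0.19\le z\le0$ the right side is at least $10-6.72-2.93-0.09>0$. For $0\le z\le0.42$ we have $63z^4+105z^5\le45z^3$ and $186z^2-382z^3<6.54$. There the right side is at least $10-2.52-6.54>0$.
\end{proof}

\subsection{A lower bound for the Meissner deficit}
Put $b=\Vol(B)/\Theta$.

\begin{lemma}\label{lem:lower}
For $0<\xi\le1/2$ one has $0.985\,D_M+0.015\,b\ge\ell$.
\end{lemma}
\begin{proof}
Substitute $\sn r=\tau\sn(w/2)$ in the volume of $B$. Jensen's inequality, followed by the tangent line at $\xi=1/4$, gives
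\[
 b=4\pi\int_0^1\frac{\tau^2\dd\tau}{\sqrt{4\xi(1-\tau^2)+\tau^2}}
 \ge\frac{4\pi}3\sqrt{\frac5{3+8\xi}}\ge5.026-3.352\xi.
\]

We expand the other quantities in powers of $\xi$. Write
\[
 \Bigl(1-\frac{4\xi}3\Bigr)^{-1/2}=\sum_{n\ge0}\rho_n\xi^n,\qquad
 b_n=\frac{\rho_0+\dots+\rho_n}{n+1}.
\]
Since $\rho^2=2/(3-4\xi)$ and $\mathrm d\beta/\mathrm d\xi=(1-\xi)^{-1}(3-4\xi)^{-1/2}$,
\[
 \rho=\sqrt{\frac23}\sum_{n\ge0}\rho_n\xi^n,\qquad
 3\beta=\pi+\sqrt3\sum_{n\ge0}b_n\xi^{n+1}.
\]
Also
\[
 \frac\alpha2\cot\frac\alpha2=1-\sum_{n\ge1}f_n\xi^n,\qquad
 f_1=\frac13,\quad f_{n+1}=\frac{2n}{2n+3}f_n.
\]
Telescoping gives $\sum_{j>n}f_j=(2n+3)f_{n+1}$, and in particular $\sum_jf_j=1$. By \eqref{eq:meissner},
\[
 D_M=\sum_{n\ge0}d_n\xi^n,\qquad
 d_n=\sqrt3\Bigl(b_n-\sum_{j=1}^nf_jb_{n-j}\Bigr)-\pi f_{n+1}.
\]

The sequence $\rho_n$ increases for $n\ge2$, and $b_8>1\ge b_j$ for $j\le7$. Thus $b_n=\max_{j\le n}b_j>1$ for $n\ge8$. For these $n$,
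\[
 d_n\ge\bigl(\sqrt3(2n+3)-\pi\bigr)f_{n+1}>0.
\]
For $n\le7$ the formula gives the lower bounds $\underline d_n\le d_n$ in the following table. The last row is rounded to four decimal places.
\[
\begin{array}{c|cccccccc}
 n&0&1&2&3&4&5&6&7\\\hline
 \underline d_n&0.6848&0.447&0.395&0.398&0.426&0.474&0.540&0.624\\
 0.66\sqrt{2/3}\,\rho_n&0.5389&0.3593&0.3593&0.3992&0.4657&0.5588&0.6830&0.8457
\end{array}
\]

It remains to show that
\[
 T(\xi)=0.985\sum_{n\le7}\underline d_n\xi^n+0.015(5.026-3.352\xi)-0.21-0.66\rho
\]
is positive. By the table, the Taylor coefficients of $T$ are positive in degrees $0,1,2$ and negative in all higher degrees. So $T(\xi)/\xi^2$ decreases. Finally,
\[
 T(1/2)>1.1451-0.21-0.66\sqrt2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eps>0$, then Theorem~\ref{thm:explicit} and Lemmas~\ref{lem:upper}, \ref{lem:lower} and~\ref{lem:meissner} give
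\[
 \Vol(K)\ge(b-\ell)\Theta\ge0.985\,(b-D_M)\Theta=0.985\,\Vol(M_w).
\]
The case $w=\pi/2$ in $\Sp^3$ is Theorem~\ref{thm:orthant}. For $w>\pi/2$ in $\Sp^3$, apply Lemma~\ref{lem:blaschke} to $K^*$ and to $M_{\pi-w}\subset M_w$. This gives
\[
 \Vol(M_w)-\Vol(K)=\Vol(M_{\pi-w})-\Vol(K^*)\le0.015\Vol(M_{\pi-w})\le0.015\Vol(M_w).
\]
In $\R^3$ we have $\rho=1$, $\lambda=2$ and $\Theta=w^3/8$. By \eqref{eq:W1},
\[
 D(1)<\frac{\pi/7+2\sqrt2\,\pi\cdot0.030243}{87/196+112/289}<0.8631.
\]
Hence $\Vol(K)>\frac18(4\pi/3-0.8631)\,w^3>0.4157\,w^3$.
\end{proof}

\begin{remark}[What is lost]
Theorem~\ref{thm:explicit} is stronger than \eqref{eq:main}. On the sphere, $D(\rho)$ and $D_M$ both tend to $3\pi^2/4-2\pi$ as $w\to\pi/2$, so the estimate is asymptotically sharp there. In $\Hy^3$ as $w\to\infty$, the estimate and the Meissner volume tend to $0.881\ldots$ and $0.891\ldots$ times $\Vol(B)$.

For $K=M_w$, the image $f(K)$ lies in an orthant, so \eqref{eq:Wmean} is an equality. Only two steps are then strict: the tangent line, and Lemma~\ref{lem:added} on the three spindle pieces. These steps would have to be replaced in order to reach the factor $1$ in \eqref{eq:main} for all widths.
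\end{remark}

\begin{thebibliography}{9}
\bibitem{Bezdek} K. Bezdek, \emph{Illuminating spindle convex bodies and minimizing the volume of spherical sets of constant width}, Discrete Comput. Geom. \textbf{47} (2012); arXiv:1102.1194.
\bibitem{BF} T. Bonnesen and W. Fenchel, \emph{Theorie der konvexen K\"orper}, Springer, Berlin, 1934.
\bibitem{BS} K. J. B\"or\"oczky and \'A. Sagmeister, \emph{Convex bodies of constant width in spaces of constant curvature and the extremal area of Reuleaux triangles}, Studia Sci. Math. Hungar. \textbf{59} (2022); arXiv:2203.16636.
\bibitem{Chakerian} G. D. Chakerian, \emph{Sets of constant width}, Pacific J. Math. \textbf{19} (1966), 13--21.
\bibitem{HPS} A. Hall, A. Prymak and C. Sujsuntinukul, \emph{Exponential bounds for the spherical Blaschke--Lebesgue problem}, arXiv:2606.30960.
\bibitem{Hyra} Hyra, a lower bound for the three-dimensional Blaschke--Lebesgue problem, 2026; cited here through the account in \cite{Jiang}.
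\bibitem{Jiang} Y. Jiang, \emph{A $0.41275$ lower bound for the three-dimensional Blaschke--Lebesgue problem}, arXiv:2610.13964.
\bibitem{Leichtweiss} K. Leichtweiss, \emph{Curves of constant width in the non-Euclidean geometry}, Abh. Math. Sem. Univ. Hamburg \textbf{75} (2005), 257--284.
\bibitem{Nishioka} A. Nishioka, \emph{An improved lower bound for the three-dimensional Blaschke--Lebesgue problem from spectral and dual perspectives}, arXiv:2606.01754.
\end{thebibliography}
\end{document}
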